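# A short proof that positive curvature descends to quotients by semi-free actions of Hopf type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyatlov proved that positive sectional curvature passes to the orbit space of a semi-free isometric action of $S^1$ or $S^3$ whose fixed set is compact of codimension $4$ or $8$, respectively. We give a short, self-contained proof. The main observation is that the curvature tensor of $a^{-1}dr^2+\gamma_r$ is affine in the constant $a$. The singular model of the quotient and a smooth model differ only by a factor $4$ in the coefficient of $dr^2$. One can therefore pass from one to the other without computing the curvature of either.

## 1. Introduction

Let $G$ be $S^1$ or $S^3$, and put $d=1+\dim G$.

**Theorem.** *Let $G$ act isometrically on a Riemannian manifold $(M,g)$, with fixed set $N$ and orbit map $\tau:M\to M/G$. Let $\kappa\ge0$, and assume:*

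1. *$\sec_g>\kappa$ on every 2-plane orthogonal to an orbit;*
2. *every isotropy group is either trivial or $G$;*
3. *$N$ is a compact submanifold of codimension $2d$.*

*Then $M/G$ has a smooth structure for which $\tau$ is a smooth submersion on $M\setminus N$. For every neighbourhood $W$ of $N$, it carries a $C^\infty$ metric with $\sec>\kappa$ that equals the quotient metric of $g$ on $\tau(M\setminus W)$.*

The manifold $M$ need not be compact or complete. The orbit of a fixed point is a point, so, as in [D], hypothesis 1 applies to all 2-planes at points of $N$.

### Previous work

The case $\kappa=0$ is the main theorem of Dyatlov [D], and his is the only earlier proof I know. Harvey, Kerin and Shankar [HKS] study the topology of these actions. Spindeler [S] uses Dyatlov's gluing lemma to smooth quotients of nonnegatively curved 4-manifolds by circle actions with isolated fixed points.

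Dyatlov first replaces $g$ near $N$ by a model metric on the normal bundle. The quotient of the model has a cone singularity along $N$, which he rounds off by changing a warping function. This requires a family of warping functions satisfying several differential inequalities [D, §1], a structure theory for the model metrics [D, §2], and the computation of their curvature on arbitrary planes, with estimates uniform in the family [D, §3]. The proof has seventeen lemmas and produces a $C^2$ metric.

### What is new

We keep the outline of passing to a model and then rounding the cone, but we remove all three of those ingredients. In suitable polar coordinates, the singular quotient of our model and a smooth metric on $M/G$ near $N$ are, respectively,
$$
e^{-Lr^2}\left(dr^2+\eta_r\right)\qquad\text{and}\qquad e^{-Lr^2}\left(\tfrac14dr^2+\eta_r\right),
$$
with the same $\eta_r$. For large $L$, a compactness argument and O'Neill's inequality show that both are positively curved near $N$.

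The new step, Lemma 1, interpolates the *reciprocal* of the coefficient of $dr^2$. The curvature is then a convex combination of the curvatures of the two ends, plus a single term that is almost nonnegative. No warping function is constructed, and the curvature of the normal connection never appears. The same argument gives a $C^\infty$ metric and preserves any strict lower bound $\kappa\ge0$.

Several ideas are borrowed.

- Lemma 2 is the known gluing principle for metrics with the same 1-jet. See [G] and [W] for Ricci curvature, [D, §4] and [S] for sectional curvature, and [BH] for a general version with logarithmic cutoffs. We include a proof.
- Lemma 3 is a conformal variant of Dyatlov's device of shrinking the directions along $N$ by $1-Lr^2$.
- Cones are rounded by changing the coefficient of $dr^2$ in [FS], and in [LM] for scalar curvature in codimension two.

Beyond basic Riemannian geometry, we use only O'Neill's inequality [O]: in a Riemannian submersion, the sectional curvature of a plane in the base is at least that of its horizontal lift.

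## 2. Three lemmas

Write $K_g(X,Y)=g(R(X,Y)Y,X)$, so that $\sec_g=K_g(X,Y)/|X\wedge Y|_g^2$. All three lemmas follow from the classical coordinate formula for curvature. If $X$ and $Y$ have constant coefficients in a chart, then
$$
\begin{aligned}
K_g(X,Y)={}&XY\,g(X,Y)-\tfrac12XX\,g(Y,Y)-\tfrac12YY\,g(X,X)\\
&+g^{ij}\big(\Gamma_i(X,Y)\Gamma_j(X,Y)-\Gamma_i(X,X)\Gamma_j(Y,Y)\big),
\end{aligned}\tag{1}
$$
where
$$
\Gamma_i(X,Y)=g(\nabla_XY,\partial_i)=\tfrac12\big(Xg(Y,\partial_i)+Yg(X,\partial_i)-\partial_i\,g(X,Y)\big).
$$
The first line of (1) is linear in the second derivatives of $g$. The second line is a smooth function of $g$ and its first derivatives.

We use one family of cutoffs. Fix a smooth nonincreasing function $\beta$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $0<\delta<1$, put $\chi_\delta(r)=\beta(\delta\log r)$ and $\chi_\delta(0)=1$. Then $\chi_\delta=1$ near $0$, the support of $\chi_\delta$ lies in $[0,\delta)$, and
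$$
\chi_\delta'\le0,\qquad |r\chi_\delta'|+|r^2\chi_\delta''|=O(\delta).\tag{2}
$$
Constants in $O(\cdot)$ never depend on $\delta$, on the point, or on the plane.

### Rounding a cone

Let $\gamma_r$, $0<r<\varepsilon$, be a smooth family of metrics on a manifold $\Sigma$. For a positive smooth function $a=a(r)$, define a metric on $(0,\varepsilon)\times\Sigma$ by
$$
q[a]=\frac{dr^2}{a}+\gamma_r .
$$

**Lemma 1.** *Let $c,L\ge0$, and let $u:(0,\varepsilon)\to[1,2]$ be smooth. Suppose that $\partial_r\gamma_r\ge-2Lr\,\gamma_r$ and that $q[u]$ and $q[4u]$ both have $\sec\ge c$. Then $q[(1+3\chi_\delta)u]$ has $\sec\ge c-O(\delta)$.*

*Proof.* In a product chart, take constant fields $X=s\,\partial_r+X_0$ and $Y=t\,\partial_r+Y_0$, with $X_0,Y_0$ tangent to $\Sigma$. Put
$$
Z=sY_0-tX_0,\qquad S=\tfrac12\partial_r\gamma_r .
$$
Since $X\wedge Y=X_0\wedge Y_0+\partial_r\wedge Z$, we have
$$
|X\wedge Y|^2_{q[a]}=|X_0\wedge Y_0|_{\gamma_r}^2+\frac{\gamma_r(Z,Z)}{a}.\tag{3}
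$$

We now find how (1), applied to $q[a]$, depends on $a$. Put $b=1/a$. Its contribution to the first line is $s^2t^2b''(1-\frac12-\frac12)=0$. In the second line, the inverse metric is block diagonal, and the terms with indices along $\Sigma$ do not involve $a$. For the radial index,
$$
\Gamma_r(X,Y)=\tfrac12st\,b'-S(X_0,Y_0),
$$
so the only term involving $a$ is
$$
a\big(\Gamma_r(X,Y)^2-\Gamma_r(X,X)\Gamma_r(Y,Y)\big)
=a\big(S(X_0,Y_0)^2-S(X_0,X_0)S(Y_0,Y_0)\big)+\tfrac12ab'\,S(Z,Z).
$$
Hence, with $P$ and $Q$ independent of the function $a$,
$$
K_{q[a]}(X,Y)=P+aQ-\frac{a'}{2a}\,S(Z,Z).\tag{4}
$$

Write $\chi=\chi_\delta$ and take $a=(1+3\chi)u$. Then
$$
a=(1-\chi)u+\chi\cdot4u,\qquad \frac{a'}{a}=\frac{u'}{u}+\frac{3\chi'}{1+3\chi}.
$$
The functions $u$ and $4u$ have the same logarithmic derivative, and $\chi'\le0$. So (4) gives
$$
K_{q[a]}=(1-\chi)K_{q[u]}+\chi K_{q[4u]}+\frac{3u|\chi'|}{2a}\,S(Z,Z).\tag{5}
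$$
Since (3) is convex in $a$ and $c\ge0$, the first two terms sum to at least
$$
c\left((1-\chi)|X\wedge Y|^2_{q[u]}+\chi|X\wedge Y|^2_{q[4u]}\right)\ge c\,|X\wedge Y|^2_{q[a]}.
$$
Since $S\ge-Lr\gamma_r$ and $u\le2$, the last term of (5) is at least
$$
-3L\,r|\chi'|\,\frac{\gamma_r(Z,Z)}{a}\ge-3L\,r|\chi'|\,|X\wedge Y|^2_{q[a]}.
$$
Thus $\sec_{q[a]}\ge c-3L\,r|\chi'|$, and (2) completes the proof. ∎

### Gluing

In the next two lemmas, $V$ is a Euclidean vector bundle over a compact manifold $N$. We identify $N$ with the zero section and write $\rho(v)=|v|$.

**Lemma 2.** *Let $g_0,g_1$ be smooth metrics near $N$ in $V$, with $\sec\ge c$ and $g_1-g_0=O(\rho^2)$. For small $\delta$, the metric $g_\delta=g_0+\chi_\delta(\rho)(g_1-g_0)$ has $\sec\ge c-O(\delta)$.*

*Proof.* Only the set $\{\rho\le\delta\}$ needs checking. Cover it by finitely many bundle charts, independent of $\delta$, given by orthonormal frames over compact coordinate balls in $N$.

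Put $k=g_1-g_0$ and $\chi=\chi_\delta(\rho)$. Since $k$ is smooth and $O(\rho^2)$, we have $\partial k=O(\rho)$. By (2), $\partial\chi=O(\delta/\rho)$ and $\partial^2\chi=O(\delta/\rho^2)$. By the product rule, the 1-jets of $g_0$, $g_1$ and $g_\delta$ differ by $O(\rho)$, hence by $O(\delta)$, and
$$
\partial^2g_\delta=(1-\chi)\,\partial^2g_0+\chi\,\partial^2g_1+O(\delta).
$$
Formula (1) now gives $\sec_{g_\delta}=(1-\chi)\sec_{g_0}+\chi\sec_{g_1}+O(\delta)$ on each plane. ∎

### Positively curved models

Suppose that $N$ has a metric $g_N$ and $V$ has a metric connection. The *connection metric* $h_V$ on $V$ is the lift of $g_N$ on horizontal spaces and the given inner product on the fibres, with the two declared orthogonal.

**Lemma 3.** *If $\sec_{g_N}>\kappa$, then for all sufficiently large $L$ the metric $e^{-L\rho^2}h_V$ has $\sec>\kappa$ on every 2-plane in $TV|_N$.*

The hypothesis is vacuous when $\dim N\le1$.

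*Proof.* Let $X,Y$ be an orthonormal basis of a plane $\Pi\subset TV|_N$, with components $X^\perp,Y^\perp$ normal to $N$. Put $w(\Pi)=|X^\perp|^2+|Y^\perp|^2$. Along $N$, the metrics $e^{-L\rho^2}h_V$ and $h_V$ have the same 1-jet, and their second derivatives differ by $-L\,\partial^2(\rho^2)\,h_V$. Since $XX(\rho^2)=2|X^\perp|^2$ there, (1) shows that the new curvature of $\Pi$ is
$$
\sec_{h_V}(\Pi)+L\,w(\Pi).
$$
If $w(\Pi)=0$, then $\Pi$ is tangent to $N$. The zero section is totally geodesic, being the fixed set of the isometry $v\mapsto-v$. So in this case $\sec_{h_V}(\Pi)>\kappa$.

The compact sets $\{\Pi:\sec_{h_V}(\Pi)+Lw(\Pi)\le\kappa\}$ therefore decrease as $L$ grows and have empty intersection. Hence they are empty for all large $L$. ∎

## 3. Proof of the theorem

If $N$ is empty, the theorem is O'Neill's inequality, so assume it is not. As a fixed set of isometries, $N$ is totally geodesic. By hypothesis 1, its induced metric $g_N$ has $\sec>\kappa$.

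Let $E$ be the normal bundle of $N$, with its normal connection, and put $r(v)=|v|$. The group $G$ acts orthogonally on the fibres and preserves the connection, so it preserves $r$ and $h_E$. The normal exponential map identifies a tube about $N$ in $E$ equivariantly with a tube about $N$ in $M$. By hypothesis 2 and linearity, $G$ acts freely on $E\setminus N$.

### Step 1. On the tube, $g-h_E=O(r^2)$

Let $e\in E_p$ be a unit vector, $X\in T_pN$ and $U\in E_p$. Write $X^h$ and $U^v$ for the horizontal and vertical lifts. Then
$$
J(t)=d\exp_{te}(X^h+tU^v)
$$
is a Jacobi field along $\exp(te)$. It has $J(0)=X$ and, because $N$ is totally geodesic, $J'(0)=U$.

In a parallel frame, the Jacobi equation gives $J(t)=X+O(t^2)$ when $U=0$, and $J(t)=tU+O(t^3)$ when $X=0$. So $d\exp_{te}$ differs by $O(t^2)$ from the linear isometry $X^h+U^v\mapsto X+U$. The estimate is uniform since $N$ is compact.

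### Step 2. The smooth structure

This is the usual cone over the Hopf map, applied to each fibre. Let $\mathbb F=\mathbb C$ or $\mathbb H$, so that $G$ is the unit sphere of $\mathbb F$ and $d=\dim_{\mathbb R}\mathbb F$.

For a unit imaginary $\xi\in\mathbb F$, the circle $e^{t\xi}$ acts freely on $E_p\setminus0$, so its weights are $\pm1$. It therefore acts as $\cos t\,I+\sin t\,J_\xi$, where the infinitesimal generator $J_\xi$ is linear in $\xi$. Thus the action extends to a real-linear map $\mathbb F\to\operatorname{End}(E_p)$, which is multiplicative because it is so on $G$. By hypothesis 3, this makes $E_p$ a two-dimensional left $\mathbb F$-vector space. The orthogonal complement of an $\mathbb F$-line is $G$-invariant, hence is again an $\mathbb F$-line. So $E_p$ is isometrically isomorphic to $\mathbb F^2$, and any given unit vector can be taken to be $(1,0)$.

Let $F_p$ be the space of traceless self-adjoint endomorphisms of $E_p$ that commute with $G$, with norm $|A|^2=\frac1{2d}\operatorname{tr}_{\mathbb R}A^2$. Acting on row vectors from the right, these are the matrices
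$$
A(s,z)=\begin{pmatrix}s&z\\ \bar z&-s\end{pmatrix},\qquad s\in\mathbb R,\quad z\in\mathbb F,\qquad |A(s,z)|^2=s^2+|z|^2 .
$$
The spaces $F_p$ are preserved by parallel transport in $\operatorname{End}(E)$. They therefore form a Euclidean vector bundle $F\to N$ of rank $d+1$ with a metric connection. Let $\Sigma\subset F$ be the bundle of spheres of radius $\frac12$.

For a unit vector $e\in E$, let $\operatorname{pr}_e$ be the orthogonal projection onto $\mathbb Fe$. Define
$$
H:E\to F,\qquad H(re)=r\left(\operatorname{pr}_e-\tfrac12I\right)\quad(r\ge0).
$$
The fibres of $H$ are the $G$-orbits, and $H$ commutes with parallel transport. For $|z|=1$,
$$
H(\cos t,\,z\sin t)=\tfrac12A(\cos2t,\,z\sin2t).
$$
So $H$ maps the unit sphere of $E_p$ onto $\Sigma_p$. Differentiating at $t=0$ shows that $dH$ is isometric on $0\times\mathbb F$, which is the space normal to the orbit of $(1,0)$ within that sphere. Thus $H$ restricts to the Hopf Riemannian submersion $S^{2d-1}(1)\to\Sigma_p=S^d(\frac12)$.

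The map $H$ is proper and surjective, and is a smooth submersion off $N$. It therefore induces a homeomorphism $E/G\to F$ that is a diffeomorphism off $N$. We use it to define the smooth structure of $M/G$ near $\tau(N)$. This structure is compatible with the usual one on $(M\setminus N)/G$, so $\tau$ is a smooth submersion on $M\setminus N$.

### Step 3. The two models

Write the points of $F\setminus N$ as $rA$ with $r>0$ and $A\in\Sigma$. Thus $r$ is twice the norm on $F$, and $H$ preserves $r$. Let $\pi:\Sigma\to N$ be the projection. Let $\sigma$ be the quadratic form on $T\Sigma$ given by the squared length of the vertical component, and put
$$
\eta_r=\pi^*g_N+r^2\sigma .
$$
On $F\setminus N=(0,\infty)\times\Sigma$ we then have
$$
\text{quotient metric of }h_E=dr^2+\eta_r,\qquad h_F=\tfrac14dr^2+\eta_r.\tag{6}
$$
The first identity holds because $H$ preserves $r$, maps horizontal lifts to horizontal lifts, and is the rescaled Hopf submersion on each sphere in a fibre. The second is the expression of $h_F$ in polar coordinates, since $|A|=\frac12$ on $\Sigma$.

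Apply Lemma 3 to $E$ and to $F$. This gives one constant $L>0$ for which the smooth metrics
$$
g_E=e^{-Lr^2}h_E\quad\text{on }E,\qquad g_F=e^{-Lr^2}h_F\quad\text{on }F
$$
have $\sec>\kappa$ on all planes at points of $N$. By hypothesis 1, the same holds for $g$. Since $N$ is compact, there are $c>\kappa$ and $\varepsilon>0$ such that $g$, $g_E$ and $g_F$ all have $\sec\ge c$ on $\{r<\varepsilon\}$. Decrease $\varepsilon$ so that this tube in $M$ lies in $W$ and $e^{L\varepsilon^2}\le2$.

For $0<r<\varepsilon$, put $u=e^{Lr^2}$ and $\gamma_r=e^{-Lr^2}\eta_r$. In the notation of Lemma 1, (6) says
$$
\text{quotient metric of }g_E=q[u],\qquad g_F=q[4u].
$$
Both have $\sec\ge c$, the first by O'Neill's inequality. Moreover,
$$
\partial_r\gamma_r=-2Lr\,\gamma_r+2re^{-Lr^2}\sigma\ge-2Lr\,\gamma_r .
$$
So all the hypotheses of Lemma 1 hold.

### Step 4. Two cutoffs

By Step 1, $g_E-g=O(r^2)$. By Lemma 2, for small $\delta_1<\varepsilon$ the $G$-invariant metric
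$$
\tilde g=g+\chi_{\delta_1}(r)\,(g_E-g)
$$
has $\sec>\kappa$ on $\{r<\varepsilon\}$. It equals $g$ for $r\ge\delta_1$, so it extends by $g$ to all of $M$. By hypothesis 1 and O'Neill's inequality, its quotient metric on $(M\setminus N)/G$ has $\sec>\kappa$ everywhere. This quotient metric equals $q[u]$ on $\{0<r<\varepsilon_1\}$ for some $\varepsilon_1\in(0,\varepsilon)$.

For $\delta_2<\varepsilon_1$, replace it on that set by
$$
q\big[(1+3\chi_{\delta_2})u\big].
$$
By Lemma 1, this metric has $\sec>\kappa$ when $\delta_2$ is small. It equals $q[u]$ for $r\ge\delta_2$, so it joins smoothly to the quotient metric of $\tilde g$. Near $r=0$ it equals $q[4u]=g_F$, so it extends smoothly across $N$, with $\sec\ge c>\kappa$ there.

We have obtained a $C^\infty$ metric on $M/G$ with $\sec>\kappa$. All changes were made inside the $G$-invariant tube $\{r<\varepsilon\}\subset W$ or its image. So the metric equals the quotient metric of $g$ on $\tau(M\setminus W)$. ∎

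## References

[BH] C. Bär and B. Hanke, *Local flexibility for open partial differential relations*, Comm. Pure Appl. Math. 75 (2022); arXiv:1809.05703.

[D] S. Dyatlov, *The sectional curvature remains positive when taking quotients by certain nonfree actions*, Siberian Adv. Math. 18 (2008); arXiv:0710.3912.

[FS] D. V. Fursaev and S. N. Solodukhin, *On the description of the Riemannian geometry in the presence of conical defects*, Phys. Rev. D 52 (1995); arXiv:hep-th/9501127.

[G] L. Z. Gao, *The construction of negatively Ricci curved manifolds*, Math. Ann. 271 (1985).

[HKS] J. Harvey, M. Kerin and K. Shankar, *Semi-free actions with manifold orbit spaces*, arXiv:1805.03113.

[LM] C. Li and C. Mantoulidis, *Positive scalar curvature with skeleton singularities*, Math. Ann. 374 (2019); arXiv:1708.08211.

[O] B. O'Neill, *The fundamental equations of a submersion*, Michigan Math. J. 13 (1966), 459–469.

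[S] W. Spindeler, *$S^1$-actions on 4-manifolds and fixed point homogeneous manifolds of nonnegative curvature*, thesis, 2014; arXiv:1510.01548.

[W] D. Wraith, *Deforming Ricci positive metrics*, Tokyo J. Math. 25 (2002).
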